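# Counting the Triangular Solutions of $X^2=0$ by the Subspaces Between Image and Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the formula, conjectured by Kirillov and Melnikov [KM] and proved by Ekhad and Zeilberger [EZ], for the number of square-zero upper triangular matrices over $GF(q)$. The proof is a double count, and it needs only echelon form and the $q$-Pascal rule.

**Theorem:** Let $C_N(q)$ be the number of $N\times N$ upper triangular matrices $X$ over $GF(q)$ with $X^2=0$. Then, with $j$ running over all integers,

$$
C_{2n}(q)=\sum_j\left[\binom{2n}{n-3j}-\binom{2n}{n-3j-1}\right]q^{n^2-3j^2-j},
$$

$$
C_{2n+1}(q)=\sum_j\left[\binom{2n+1}{n-3j}-\binom{2n+1}{n-3j-1}\right]q^{n^2+n-3j^2-2j}.
$$

**Proof:** The argument in [EZ] solves Kirillov's recurrence [K] for the number of solutions of each rank, and then evaluates the resulting double sum with the help of a computer.¹ We need neither the recurrence nor its solution. We start instead from the fact that $X^2=0$ exactly when some subspace lies between the image and the kernel of $X$.

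Call $(X,W)$ a *pair of dimension $d$* if $X$ is an $N\times N$ upper triangular matrix over $GF(q)$, $W$ is a $d$-dimensional subspace of $GF(q)^N$, and

$$
\operatorname{im}X\subseteq W\subseteq\ker X .
$$

For fixed $W$ this condition is linear in $X$, so pairs are easy to count.²

**Lemma 1:** There are $\binom Nd q^{d(N-d)}$ pairs of dimension $d$.

**Proof:** Each $W$ has a unique basis in reduced echelon form,

$$
w_s=e_s+\sum_{t\notin S,\ t<s}a_{ts}\,e_t\qquad(s\in S),
$$

where $S$ is a $d$-element subset of $\{1,\dots,N\}$ and the $a_{ts}\in GF(q)$ are arbitrary. Put $w_t=e_t$ for $t\notin S$. The change of basis from $e_1,\dots,e_N$ to $w_1,\dots,w_N$ is upper unitriangular. Hence $X$ is upper triangular if and only if its matrix $(y_{st})$ in the new basis is.

The condition $\operatorname{im}X\subseteq W\subseteq\ker X$ says that $y_{st}=0$ unless $s\in S$ and $t\notin S$. So, once $S$ is chosen, a pair amounts to one free field element for each of the $d(N-d)$ choices of $s\in S$ and $t\notin S$: namely $a_{ts}$ if $t<s$, and $y_{st}$ if $s<t$. ∎

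Write $\binom kd_q$ for the Gaussian coefficient, the number of $d$-dimensional subspaces of $GF(q)^k$. Like $\binom kd$, it is zero unless $0\le d\le k$. For $k\ge1$ and every integer $d$ it obeys the $q$-Pascal rule, in its two forms

$$
\binom kd_q=\binom{k-1}{d-1}_q+q^{d}\binom{k-1}{d}_q=\binom{k-1}{d}_q+q^{k-d}\binom{k-1}{d-1}_q .
\tag{Blaise}
$$

We want to weight the pairs so that each solution $X$ is counted once. The weights come from Schur's finite form of the pentagonal number theorem [S], which we prove by the standard induction.

**Lemma 2 (Schur):** Let $p(i)=i(3i+1)/2$. For every $k\ge0$,

$$
\sum_{i\in\mathbb Z}(-1)^i q^{p(i)}\binom{k}{\lfloor (k-3i)/2\rfloor}_q=1 .
\tag{Issai}
$$

**Proof:** For $k=0$ the only nonzero term is the one with $i=0$, and it equals $1$. For $k\ge1$, group the indices into blocks $\{i,i-1\}$ with $i\equiv k \pmod 2$, and put $d=(k-3i)/2$. By (Blaise), passing from $k-1$ to $k$ increases the terms $i$ and $i-1$, taken without their signs, by

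$$
q^{p(i)}\left[\binom kd_q-\binom{k-1}{d-1}_q\right]=q^{p(i)+d}\binom{k-1}{d}_q
$$

and

$$
q^{p(i-1)}\left[\binom k{d+1}_q-\binom{k-1}{d+1}_q\right]=q^{p(i-1)+k-d-1}\binom{k-1}{d}_q .
$$

These are equal, because $p(i)-p(i-1)=3i-1=k-2d-1$. The two terms have opposite signs, so the sum does not change. ∎

Now count the pairs by choosing $X$ first. If $X^2\ne0$, no $W$ is possible. If $X^2=0$ and $X$ has rank $r=r(X)$, the possible $W$ correspond to the $(d-r)$-dimensional subspaces of $\ker X/\operatorname{im}X$, a space of dimension $N-2r$. Thus Lemma 1 says that, for every integer $d$,

$$
\sum_{X}\binom{N-2r}{d-r}_q=\binom Nd q^{d(N-d)},
\tag{Hermann}
$$

where $X$ runs over the upper triangular solutions of $X^2=0$.

Take $d=d_i:=\lfloor (N-3i)/2\rfloor$ in (Hermann), multiply by $(-1)^iq^{p(i)}$, and sum over $i$. Since $d_i-r=\lfloor (N-2r-3i)/2\rfloor$, each $X$ contributes the sum (Issai) with $k=N-2r$, which is $1$. Therefore

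$$
C_N(q)=\sum_{i\in\mathbb Z}(-1)^i\binom{N}{d_i}\,q^{\,p(i)+d_i(N-d_i)} .
$$

This is the theorem, with both parities of $N$ in one formula. To read off the stated form, separate the even and the odd $i$:

| $N$ | $i$ | $d_i$ | $p(i)$ | $d_i(N-d_i)$ |
|---|---|---|---|---|
| $2n$ | $-2j$ | $n+3j$ | $j(6j-1)$ | $n^2-9j^2$ |
| $2n$ | $-2j-1$ | $n+3j+1$ | $(2j+1)(3j+1)$ | $n^2-(3j+1)^2$ |
| $2n+1$ | $2j$ | $n-3j$ | $j(6j+1)$ | $n^2+n-3j(3j+1)$ |
| $2n+1$ | $2j+1$ | $n-3j-1$ | $(2j+1)(3j+2)$ | $n^2+n-(3j+1)(3j+2)$ |

The last two columns add up to $n^2-3j^2-j$ in the first two rows, and to $n^2+n-3j^2-2j$ in the other two. Together with $\binom{2n}{n+a}=\binom{2n}{n-a}$, this gives both formulas. ∎

---

¹ That route can also be followed by hand. Up to normalization and $q\mapsto1/q$, the formula for each rank is an expansion of the $q$-Hermite polynomials of Cigler and Zeng [CZ]; see [C, (5.30)]. A classical evaluation of the remaining sum, due to Krattenthaler, is cited in [EZ]. A much more general approach is that of [BMRS], where Hall–Littlewood functions count the matrices of each Jordan type in any ad-nilpotent ideal.

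² In geometric language, Lemma 1 is the familiar fact that the conormal bundle of each Schubert cell of the Grassmannian is an affine space of dimension $d(N-d)$. What this note contributes is the observation that this fact and Schur's identity together give the theorem. The earlier argument closest in spirit that we know is that of Prasad and Ram [PR], who obtain the Touchard–Riordan formula from a signed count of invariant subspaces.
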